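# Fixed point resolution in extended theories by projection

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short proof of Schellekens' formula for the fixed point resolution matrices of a simple current extension. The matrices of the original theory are combined into one unitary operator, and those of the extended theory are its restriction to an invariant subspace. The formula is a matrix element of this restriction. The conditions of Fuchs, Schellekens and Schweigert, and consistency under successive extensions, follow from the same description.

## 1. Introduction

Many rational conformal field theories that can be handled explicitly are built from WZW-models by tensor products, cosets and simple current extensions. One would like to carry the modular data through each of these operations. For extensions, and for the formally similar field identification in coset theories [1], the obstacle is that a current may fix a primary field. Such a field can split into several new ones, and the original matrix $S$ does not determine how these transform.

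Fuchs, Schellekens and Schweigert [2] expressed the new matrix $S$ in terms of additional matrices $S^J$, one for each current, subject to a list of conditions. For WZW-models these matrices come from orbit Lie algebras [3]. They also enter the boundary coefficients of open strings [4], so one needs the matrices $S^J$ of the extended theory as well.

A formula for them was obtained by Schellekens [5], by comparing an extension made in one step with the same extension made in two. His derivation requires special coset representatives, whose existence is deduced from the classification of simple current invariants [6]. It also requires a factorization of group characters, with correction phases constructed one cyclic factor at a time. The conditions of [2] are then checked by separate computations, most of which are not displayed.

Here we prove the result under the same hypotheses, using one projection operator. Special representatives and correction phases are not needed. The only tools are the orthogonality of characters of a finite abelian group and the fact that a character of a subgroup extends to the whole group.

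The operators we use are not new. Bantay [7] studied the action of simple currents on torus one-point blocks, and used its diagonalization by $S$ to explain the untwisted stabilizer. Projecting a sum of twisted sectors onto its invariant part is the usual way to gauge a one-form symmetry [8]. It was used in [9,10] to obtain the ordinary matrix $S$ for a cyclic group of currents. What we add is the application to the sectors of currents *outside* the extension, with a basis built from extended characters. The argument uses only the conditions of [2].

Section 2 lists these conditions and section 3 states the result. The formula is derived in section 4. In section 5 we show that it obeys the conditions and is the one required by successive extensions.

## 2. Resolution of fixed points

Let $\mathrm C$ be a rational CFT with group of simple currents $\mathcal G$. A primary field $a$ has weight $\Delta_a$, conjugate $a^+$ and monodromy phases $q_K(a)=e^{2\pi i(\Delta_K+\Delta_a-\Delta_{Ka})}$. As usual,

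$$q_{KL}(a)=q_K(a)q_L(a),\qquad q_K(La)=q_K(L)q_K(a),\qquad q_K(a^+)=q_K(a)^* . \tag{2.1}$$

The full stabilizer $\mathcal T_a=\{K\in\mathcal G: Ka=a\}$ is the same for $a$, $La$ and $a^+$. By (2.1), its elements are local with respect to all currents.

For each $J\in\mathcal G$ we are given a matrix $S^J$, with $S^1=S$. The conditions of [2], in the form and numbering of [5], are as follows.

- {1} $S^J$ is indexed by the fields fixed by $J$. All other entries are set to zero.
- {2} $S^J$ is unitary.
- {3} $(S^JT^J)^3=(S^J)^2$, where $T^J$ is the restriction of $T$ to these fields.
- {4} $S^J_{Ka,b}=F(a,K,J)\,q_K(b)\,S^J_{ab}$ for all $K\in\mathcal G$.
- {4a} $F(a,K,J)$ is multiplicative in $J\in\mathcal T_a$.
- {5}, {5a} $[(S^J)^2]_{ab}=\eta^J_a\,\delta_{b,a^+}$.
- {5b} $\eta^J_a\eta^K_a=G(a,K,J)\,\eta^{JK}_a$, and $G(a,K,J)=1$ whenever $F(a,K,J)=1$.
- {5c} $\eta^J_{a^+}=(\eta^J_a)^*$, or equivalently $(S^J)^4=1$.
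- {6} $S^J_{ab}=S^{J^{-1}}_{ba}$.

We impose {5c} only for integer spin, since for the spin-$\frac12$ current of $SU(2)_2$ conditions {2} and {3} force $(S^J)^4=-1$. Nothing is lost by this, because a scalar value of $(S^J)^4$ will be inherited whatever it is.

The rows of $S^J$ are unit vectors, so {4} determines the twists $F$, and they are phases. Applying {4} twice shows that $F(a,K,J)$ is also multiplicative in $K\in\mathcal T_a$. Setting $K=J$ in {4} gives $F(a,J,J)=e^{-2\pi i\Delta_J}=q_J(a)^*$, which is multiplicative in $J\in\mathcal T_a$. Expanding $F(a,JK,JK)$, we therefore find

$$F(a,K,J)\,F(a,J,K)=1\qquad (J,K\in\mathcal T_a). \tag{2.2}$$

Now extend $\mathrm C$ by a group $\mathcal H$ of mutually local integer spin currents. We call $a$ *local* if $q_h(a)=1$ for all $h\in\mathcal H$, and fix one *representative* on each local $\mathcal H$-orbit. The stabilizer and the untwisted stabilizer are

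$$\mathcal S_a=\mathcal T_a\cap\mathcal H,\qquad \mathcal U_a=\{u\in\mathcal S_a: F(a,h,u)=1\text{ for all }h\in\mathcal S_a\}.$$

The fields of the extension $\mathrm C^{\mathcal H}$ are the pairs $(a,i)$, with $a$ a representative and $\Psi_i$ a character of $\mathcal U_a$. They have weight $\Delta_a$ modulo integers, and their modular matrix is [2]

$$S^{\mathcal H}_{(a,i)(b,j)}=\frac{|\mathcal H|}{\sqrt{|\mathcal S_a||\mathcal U_a||\mathcal S_b||\mathcal U_b|}}\sum_{u\in\mathcal U_a\cap\,\mathcal U_b}\Psi_i(u)\,S^u_{ab}\,\Psi_j(u)^* . \tag{2.3}$$

As in [5], this prescription is our starting point.

## 3. Statement of the problem

### 3.1 Definitions

Each local current $J$ gives a simple current $\bar J=J\mathcal H$ of $\mathrm C^{\mathcal H}$. These are the currents considered in [5], and we want their matrices $S^{\bar J}$.

For a local field $a$ define the group

$$\mathcal W_a=\{K\in\mathcal T_a: F(a,h,K)=1\text{ for all }h\in\mathcal S_a\}. \tag{3.1}$$

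By (2.2), the order of $h$ and $K$ in this definition does not matter. Since $\mathcal W_a\cap\mathcal H=\mathcal U_a$, the set $\bar J\cap\mathcal W_a$ is either empty or a coset of $\mathcal U_a$.

For each field $(a,i)$, choose any character $\chi_{a,i}$ of $\mathcal W_a$ that extends $\Psi_i$.

### 3.2 The result

We will prove that the fixed point resolution matrices of $\mathrm C^{\mathcal H}$ are

$$\boxed{\;S^{\bar J}_{(a,i)(b,j)}=\frac{|\mathcal H|}{\sqrt{|\mathcal S_a||\mathcal U_a||\mathcal S_b||\mathcal U_b|}}\sum_{K\in\bar J\cap\mathcal W_a\cap\mathcal W_b}\chi_{a,i}(K)\,S^K_{ab}\,\chi_{b,j}(K)^*\;} \tag{3.2}$$

For $\bar J=\mathcal H$ this is (2.3). The precise claims are the following.

**(A)** The current $\bar J$ fixes $(a,i)$ if and only if $\bar J$ meets $\mathcal W_a$. The matrices (3.2) satisfy all of {1}–{6}. Their twists are given, for $J,L\in\mathcal W_a$, by

$$F^{\mathcal H}((a,i),\bar L,\bar J)=F(a,L,J),\qquad G^{\mathcal H}((a,i),\bar L,\bar J)=G(a,L,J). \tag{3.3}$$

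**(B)** Let $\mathcal M\supset\mathcal H$ be any group of mutually local integer spin currents. Extending $\mathrm C^{\mathcal H}$ by $\mathcal M/\mathcal H$, using (3.2), gives the same fields and the same matrix $S$ as extending $\mathrm C$ by $\mathcal M$. With the resulting identification of fields, this property determines $S^{\bar J}$ uniquely for every $\bar J$ of integer spin.

## 4. Derivation of the formula

### 4.1 The invariant subspace

Let $V$ be the space with orthonormal basis $|a,K\rangle$, labelled by all fields $a$ of $\mathrm C$ and all $K\in\mathcal T_a$. Define unitary operators

$$\mathsf S|a,K\rangle=\sum_bS^K_{ab}|b,K\rangle,\qquad Z_L|a,K\rangle=q_L(a)|a,K\rangle,\qquad X_L|a,K\rangle=F(a,L,K)^*|La,K\rangle .$$

Condition {4} says that $X_L=\mathsf S^{-1}Z_L\mathsf S$. In particular $X$, like $Z$, is a representation of $\mathcal G$. Condition {5} and (2.1) give $\mathsf S^2Z_L=Z_L^{-1}\mathsf S^2$. Hence

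$$\mathsf SX_L=Z_L\mathsf S,\qquad \mathsf SZ_L=X_L^{-1}\mathsf S. \tag{4.1}$$

By (2.1), $X_L$ and $Z_{L'}$ commute if $L$ and $L'$ are mutually local. The averages

$$P_X=\frac1{|\mathcal H|}\sum_{h\in\mathcal H}X_h,\qquad P_Z=\frac1{|\mathcal H|}\sum_{h\in\mathcal H}Z_h$$

are therefore commuting orthogonal projectors, and $P_Z$ selects the local fields. Put $P=P_XP_Z$. Averaging (4.1) gives $\mathsf SP_X=P_Z\mathsf S$ and $\mathsf SP_Z=P_X\mathsf S$, so that

$$\mathsf SP=P_Z\,\mathsf S\,P_Z=P\mathsf S. \tag{4.2}$$

Thus $\mathsf S$ preserves $PV$, and $P$ drops out of matrix elements of $\mathsf S$ between local fields.

### 4.2 Determination of the matrices

The vector $P|a,K\rangle$ vanishes unless $a$ is local. It involves only the current $K$ and the fields on the orbit of $a$. Since $PX_h=P$, replacing $a$ by $ha$ changes it by a phase. For local $a$ its squared norm is

$$\langle a,K|P_X|a,K\rangle=\frac1{|\mathcal H|}\sum_{h\in\mathcal S_a}F(a,h,K)^*=\begin{cases}|\mathcal S_a|/|\mathcal H|&\text{if }K\in\mathcal W_a,\\ 0&\text{otherwise.}\end{cases} \tag{4.3}$$

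So the vectors $P|a,K\rangle$, with $a$ a representative and $K\in\mathcal W_a$, form an orthogonal basis of $PV$. A Fourier transformation on each non-empty coset $\bar J\cap\mathcal W_a$ of $\mathcal U_a$ turns it into the orthonormal basis

$$|a,i;\bar J\rangle=\sqrt{\frac{|\mathcal H|}{|\mathcal S_a||\mathcal U_a|}}\;\sum_{K\in\bar J\cap\mathcal W_a}\chi_{a,i}(K)\,P|a,K\rangle . \tag{4.4}$$

For local $a$ and $b$, equation (4.2) gives $\langle b,K'|P\mathsf SP|a,K\rangle=\delta_{KK'}S^K_{ab}$. Substituting this in (4.4), we obtain

$$\mathsf S|a,i;\bar J\rangle=\sum_{(b,j)}S^{\bar J}_{(a,i)(b,j)}\,|b,j;\bar J\rangle , \tag{4.5}$$

with exactly the coefficients (3.2). The matrices (3.2) are thus the blocks of $\mathsf S$ restricted to $PV$.

To recover the form given in [5], pick $R_a(J)\in\bar J\cap\mathcal W_a$ for each coset meeting $\mathcal W_a$, with $R_a(1)=1$. The phases $\phi$ of [5] are solutions of

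$$\phi_i(J,a)\,\phi_i(K,a)=\phi_i(JK,a)\,\Psi_i\big(R_a(J)R_a(K)/R_a(JK)\big).$$

This equation says precisely that $R_a(J)u\mapsto\phi_i(J,a)\Psi_i(u)$ is a character of $\mathcal W_a$ extending $\Psi_i$. Choosing $\phi$ is therefore the same as choosing $\chi$, with $\phi_i(J,a)=\chi_{a,i}(R_a(J))$. If the summation range in (3.2) contains an element $R_{ab}$, it equals $R_{ab}(\mathcal U_a\cap\mathcal U_b)$, and (3.2) reads

$$\begin{aligned}S^{\bar J}_{(a,i)(b,j)}={}&\frac{|\mathcal H|}{\sqrt{|\mathcal S_a||\mathcal U_a||\mathcal S_b||\mathcal U_b|}}\Big[\sum_{u\in\mathcal U_a\cap\,\mathcal U_b}\Psi_i(u)\,S^{R_{ab}u}_{ab}\,\Psi_j(u)^*\Big]\\&\times\phi_i(J,a)\,\Psi_i\big(R_{ab}/R_a(J)\big)\,\Big[\phi_j(J,b)\,\Psi_j\big(R_{ab}/R_b(J)\big)\Big]^* .\end{aligned}$$

This is the main formula of [5].

## 5. Properties of the new matrices

Weights are constant modulo integers on local orbits, so $T$ acts on $|a,i;\bar J\rangle$ by the scalar $T_a$. Conditions {2}, {3} and {5c} then pass from the matrices $S^K$, $K\in\bar J$, to $S^{\bar J}$ by restriction. The same holds for any other scalar value of $(S^K)^4$ common to the coset. Condition {6} follows by substituting $K\to K^{-1}$ in (3.2).

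The remaining conditions follow from one observation. Let $a$ and $c$ be representatives with $\mathcal T_a=\mathcal T_c$. Let $Y$ be a unitary operator commuting with $P$, such that

$$Y|a,K\rangle=y(K)|c,K\rangle\qquad(K\in\mathcal T_a).$$

Then (4.3) shows that $\mathcal W_c=\mathcal W_a$, and hence $\mathcal U_c=\mathcal U_a$. Suppose also that $y(Ku)=y(K)y(u)$ for $K\in\mathcal W_a$ and $u\in\mathcal U_a$. Then $y\Psi_i$ is a character $\Psi_k$ of $\mathcal U_c$, and $y\,\chi_{a,i}\,\chi_{c,k}^*$ is constant on the cosets of $\mathcal U_a$. So (4.4) gives

$$Y|a,i;\bar J\rangle=y(J)\,\chi_{a,i}(J)\,\chi_{c,k}(J)^*\;|c,k;\bar J\rangle\qquad(J\in\mathcal W_a). \tag{5.1}$$

The label $k$ does not depend on $\bar J$, and the phase is $1$ for $\bar J=\mathcal H$.

### 5.1 Simple current twists

For a local current $L$, the operators $X_L$ and $Z_L$ commute with $P$, and on $PV$ they depend only on $\bar L$. The operator $Z_L$ multiplies $|a,i;\bar J\rangle$ by $q_L(a)$.

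Choose $L$ within its coset so that $c=La$ is a representative. By {4a}, we may apply (5.1) to $Y=X_L$ with $y=F(a,L,\cdot\,)^*$. The relation $\mathsf SX_L=Z_L\mathsf S$ then becomes

$$S^{\bar J}_{(c,k)(b,j)}=F^{\mathcal H}\,q_L(b)\,S^{\bar J}_{(a,i)(b,j)},\qquad F^{\mathcal H}=F(a,L,J)\,\chi_{a,i}(J)^*\,\chi_{c,k}(J). \tag{5.2}$$

For $\bar J=\mathcal H$ the twist is $1$, and by the Verlinde formula (5.2) says that $\bar L\times(a,i)=(c,k)$. For general $\bar J$ it is condition {4}. Condition {4a} holds because $F^{\mathcal H}$ is a product of characters in $J$.

In particular, $\bar L$ fixes $(a,i)$ if and only if it contains some $L\in\mathcal T_a$ with $F(a,L,\cdot\,)=1$ on $\mathcal U_a$. Every $L\in\mathcal W_a$ has this property, by (2.2).

Conversely, suppose that $L$ has it. The map $s\mapsto F(a,s,\cdot\,)$ sends $\mathcal S_a$ to the character group of $\mathcal S_a/\mathcal U_a$. Its kernel is $\mathcal U_a$, so by counting it is onto. Hence $F(a,L,\cdot\,)=F(a,s,\cdot\,)$ on $\mathcal S_a$ for some $s\in\mathcal S_a$, which means that $Ls^{-1}\in\mathcal W_a$.

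Thus $\bar L$ fixes $(a,i)$ exactly when it meets $\mathcal W_a$, which proves {1}. Taking $L\in\mathcal W_a$ in (5.2) gives the first half of (3.3).

### 5.2 Conjugation twists

Choose $h\in\mathcal H$ so that $c=ha^+$ is a representative. Take $Y=X_h\mathsf S^2$, which equals $\mathsf S^2$ on $PV$. Here $y(K)=\eta^K_a\,F(a^+,h,K)^*$. This satisfies $y(Ku)=y(K)y(u)$ by {4a} and {5b}, since $F(a,u,K)=1$ for $u\in\mathcal U_a$ and $K\in\mathcal W_a$. So (5.1) gives

$$\mathsf S^2|a,i;\bar J\rangle=\eta^{\bar J}_{(a,i)}\,|c,k;\bar J\rangle,\qquad \eta^{\bar J}_{(a,i)}=\eta^J_a\,F(a^+,h,J)^*\,\chi_{a,i}(J)\,\chi_{c,k}(J)^* . \tag{5.3}$$

The case $\bar J=\mathcal H$ identifies $(c,k)$ as the conjugate of $(a,i)$. The general case is {5} and {5a}.

The last three factors in (5.3) are characters in $J$, so they do not contribute to $G^{\mathcal H}$. This gives the second half of (3.3), and with it {5b}. Claim (A) is proved. Note that by (3.3) the stronger relation $G=F$ is also inherited whenever it holds in $\mathrm C$.

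### 5.3 Successive extensions

We have shown that $PV$, with the basis (4.4) and the restricted operators $\mathsf S$, $X_L$, $Z_L$, is the space that section 4.1 assigns to $\mathrm C^{\mathcal H}$. We can therefore apply section 4 again, to $\mathrm C^{\mathcal H}$ and the group $\mathcal M/\mathcal H$.

The projector of this second step is the restriction to $PV$ of the projector $\hat P$ that extends $\mathrm C$ by $\mathcal M$, and $\hat PP=\hat P$. So the one-step and two-step versions of (2.3) are matrices of the same operator $\mathsf S$ on the same space, the span of the $\hat P|a,K\rangle$ with $K\in\mathcal M$. It remains to see that the two orthonormal bases coincide.

Choose the $\mathcal M$-orbit representatives $a$ among the $\mathcal H$-orbit representatives, and represent the orbits of the second step by fields $(a,i)$ with these $a$. Let $\hat{\mathcal U}_a$ be the untwisted stabilizer of $a$ in $\mathcal M$, and $\mathcal U'$ that of $(a,i)$ in $\mathcal M/\mathcal H$. By (4.4), used twice, the two-step basis vector labelled by $(a,i)$ and a character $\psi$ of $\mathcal U'$ is a positive multiple of

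$$\sum_{K\in\mathcal W_a,\ \bar K\in\,\mathcal U'}\psi(\bar K)\,\chi_{a,i}(K)\,\hat P|a,K\rangle . \tag{5.4}$$

By (4.3) for $\mathcal M$, only terms with $K\in\hat{\mathcal U}_a$ survive.

All of these terms occur. Indeed, an element $K$ of $\hat{\mathcal U}_a$ has trivial twist with all of $\mathcal M\cap\mathcal T_a$. So $K\in\mathcal W_a$, and $\bar K\in\mathcal U'$ by (A).

Hence (5.4) is a positive multiple of the one-step basis vector labelled by $a$ and the character

$$K\mapsto\psi(\bar K)\,\chi_{a,i}(K)$$

of $\hat{\mathcal U}_a$. Every vector of the first orthonormal basis thus belongs to the second, and the two bases coincide. This identifies the fields and proves that the two matrices $S$ are equal.

For uniqueness, let $\bar J$ have integer spin and order $N$, and take $\mathcal M/\mathcal H=\langle\bar J\rangle$. Let $x$ and $x'$ be fixed by $\bar J$. For any matrices obeying the conditions, $F(x,\bar J,\bar J)=e^{-2\pi i\Delta_J}=1$, and likewise for $x'$. Both untwisted stabilizers are then all of $\langle\bar J\rangle$, and (2.3) reads

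$$S^{\mathcal M}_{(x,\psi)(x',\psi')}=\frac1N\sum_{n=0}^{N-1}\psi(\bar J^n)\,S^{\bar J^n}_{xx'}\,\psi'(\bar J^n)^* .$$

Fourier inversion gives $S^{\bar J}_{xx'}=\sum_\psi\psi(\bar J)^*\,S^{\mathcal M}_{(x,\psi)(x',1)}$, so the one-step matrix determines $S^{\bar J}$. This proves (B).

## 6. Conclusions

The fixed point resolution matrices of a simple current extension are the blocks of a single operator on an invariant subspace. The formula of [5] follows from (4.2) and the norm (4.3), and its extra phases are values of extended characters. The argument applies to any group $\mathcal H$ and does not require the twists to be real. Formula (3.2) and claim (A) also cover currents of half-integer spin, which cannot themselves be added to the chiral algebra.

As in [5], the conditions {1}–{6} and the prescription (2.3) are the input. We have not addressed whether these conditions alone imply integral fusion rules.
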